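\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\Up}{\mathrm{Up}}

\begin{document}
\title{Light Path-Reporting Distance Oracles\\ with Near-Optimal Stretch, Size and Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \textbf{path-reporting distance oracle} (PRDO) for an $n$-vertex undirected weighted graph answers a query $(u,v)$ with an approximately shortest $u$--$v$ path. The reported paths form a spanner. The weight of this spanner, divided by the weight of a minimum spanning tree (MST), is the \textbf{lightness} of the oracle.

Spanners that need not answer queries can have stretch $(1+\eps)(2k-1)$, $O(n^{1+1/k})$ edges and lightness $O(n^{1/k})$. The bounds known for PRDOs are weaker. Following Elkin and Shabat, Chechik and Zhang obtained size $O(n^{1+1/k})$ with stretch $12k$ and no bound on the lightness. Applying their oracle to a light spanner gives stretch $O(k^2)$.

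We close this gap. For every constant $\eps>0$, every $k\le\log n$, and every graph with polynomially bounded weights, we construct a PRDO with stretch $(1+\eps)(2k-1)$, size $O(n^{1+1/k})$, lightness $O(n^{1/k})$ and query time $O(\log\log k)$. Under the girth conjecture, the size and the lightness are optimal up to the factor $1+\eps$ in the stretch. It follows that an oracle of linear size can report paths of stretch $O(\delta^{-1}\log n)$ that all lie in one subgraph of weight $(1+\delta)\,w(\mathrm{MST})$.

The proof uses two distance preservers. The first shows that a subgraph of constant lightness is nearly exact around all net points, except for a set whose scales sum to $O(w(\mathrm{MST}))$. The second has linear size, and stores a $(1+\eps)$-approximate path at a cost that depends only on the density of the graph near that path.
\end{abstract}

\section{Introduction}

\subsection{Background}

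Let $G=(V,E,w)$ be a connected undirected weighted graph on $n$ vertices. A \textbf{path-reporting distance oracle} (PRDO) of \textbf{stretch} $\alpha$ receives $u,v\in V$ and returns a $u$--$v$ path $P$ with $w(P)\le\alpha\cdot d_G(u,v)$. As usual, $P$ need not be simple. The \textbf{size} of the oracle is the number of words it occupies. Its \textbf{query time} is $q$ if it runs in time $O(q+|P|)$.

The union of all reported paths is the \textbf{support} of the oracle. It is an $\alpha$-spanner of $G$, and Elkin and Shabat \cite{ES23} call the support together with the oracle an \textbf{interactive spanner}. The \textbf{lightness} of the oracle is the weight of its support divided by $w(\mathrm{MST})$. This viewpoint raises a basic question:
\begin{center}
\emph{Does a spanner become worse if one must be able to find its short paths quickly?}
\end{center}

Without queries, the trade-off is well understood. Every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADD93}. After a long line of work \cite{ADD93,CDNS92,ENS15}, Chechik and Wulff-Nilsen \cite{CW18} added lightness $O(n^{1/k})$, at stretch $(1+\eps)(2k-1)$; see also \cite{LS23}. Under the girth conjecture of Erd\H{o}s, neither bound can be improved for any stretch below $2k+1$. The factor $1+\eps$ cannot be removed: Bodwin and Flics \cite{BF25} showed that $3$-spanners may need lightness $\Omega(n^{2/3})$. For oracles that return only a distance estimate, Chechik \cite{C15} obtained stretch $2k-1$, size $O(n^{1+1/k})$ and constant query time.

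The classical PRDO of Thorup and Zwick \cite{TZ05} has stretch $2k-1$ and size $O(kn^{1+1/k})$. Its query time was reduced to $O(\log k)$ by Wulff-Nilsen \cite{WN13}, and recently to $O(\log\log k)$ by Chechik and Lifshitz \cite{CL26}. This size is never below $n\log n$. The first smaller PRDOs with fast queries had much larger stretch \cite{EP15,NS24}. Elkin and Shabat \cite{ES23} achieved stretch $O(k)$ with size $O(n^{1+1/k}\log k)$, and stretch $(4+\eps)k$ with slightly larger size. Chechik and Zhang \cite{CZ24} then obtained size $O(n^{1+1/k})$ with stretch $12k$.

None of these oracles comes with a lightness guarantee. They are assembled from shortest-path trees, and even one such tree can have lightness $\Omega(n)$. One can build a PRDO on top of a light spanner, but then the two stretch factors multiply.

\subsection{Our Results}

We show that the bounds of \cite{CW18} can be attained by an interactive spanner. Throughout, the weights are integers in $[1,n^{O(1)}]$, a word has $\Theta(\log n)$ bits, and logarithms are binary. We read $\log\log k$ as $1$ for $k\le4$.

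\begin{theorem}\label{thm:main}
Fix $\eps>0$. For every $n$-vertex graph and every integer $1\le k\le\log n$, there is a PRDO with stretch $(1+\eps)(2k-1)$, size $O(n^{1+1/k})$ and query time $O(\log\log k)$, whose support has $O(n^{1+1/k})$ edges and lightness $O(n^{1/k})$.
\end{theorem}

The hidden constants depend on $\eps$, but not on $k$. Table~\ref{tab} compares the theorem with earlier work.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Stretch & Size & Lightness & Query time & Paper\\\hline
$(1+\eps)(2k-1)$ & $n^{1+1/k}$ & $n^{1/k}$ & no oracle & \cite{CW18}\\\hline
$2k-1$ & $kn^{1+1/k}$ & -- & $\log\log k$ & \cite{TZ05,CL26}\\\hline
$(4+\eps)k$ & $n^{1+1/k}\log k\log\log k$ & -- & $\log k$ & \cite{ES23}\\\hline
$O(k)$ & $n^{1+1/k}\log k$ & -- & $\log\log k$ & \cite{ES23}\\\hline
$12k$ & $n^{1+1/k}$ & -- & $\log\log k$ & \cite{CZ24}\\\hline
$O(k^2)$ & $n^{1+1/k}$ & $n^{1/k}$ & $\log\log k$ & \cite{CZ24} on \cite{CW18}\\\hline
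\boldmath$(1+\eps)(2k-1)$ & \boldmath$n^{1+1/k}$ & \boldmath$n^{1/k}$ & \boldmath$\log\log k$ & \textbf{This paper}\\\hline
\end{tabular}
\caption{Light spanners and PRDOs for constant $\eps$, with most $O(\cdot)$ symbols suppressed. The sizes in \cite{ES23} improve to $n^{1+1/k}$ when $k$ is well below $\log n$.}\label{tab}
\end{table}

Elkin and Shabat asked for a PRDO with stretch $2k-1$, size $O(n^{1+1/k})$ and small query time. Theorem~\ref{thm:main} provides one up to the factor $1+\eps$. By \cite{BF25}, that factor is unavoidable once lightness $O(n^{1/k})$ is required. We do not treat exact stretch $2k-1$ without the lightness requirement, and our query time is not constant for unbounded $k$.

\subsection{Ultra-Light PRDOs}

For $k=\lfloor\log n\rfloor$ we get logarithmic stretch, linear size and constant lightness. The constant can be brought arbitrarily close to $1$.

\begin{corollary}\label{cor:ultra}
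For every $\delta\in[1/n,1]$, there is a PRDO with stretch $O(\delta^{-1}\log n)$, size $O(n)$, query time $O(\log\log\log n)$ and lightness at most $1+\delta$.
\end{corollary}

\subsection{Related Work}

Chang, Conroy, Le, Solomon and Than \cite{CCLST25} constructed light tree covers and path-reporting oracles for graphs of bounded doubling dimension. For general graphs, spanning tree covers are another source of PRDOs; see \cite{ACEFN20} and the recent work \cite{ES26}. These covers use at least $kn^{1/k}$ spanning trees.

\section{A Technical Overview}

\subsection{Distance Preservers}

A single distance scale $r$ is easy to handle in an emulator. Take an $\eps r$-net, and join net points at distance at most $r$. Exponentially shifted clusters \cite{MPX13,EN19a} connect all adjacent pairs with stretch $2k-1$, using $O(n^{1/k})$ virtual edges per net point. The difficulty is to realize the virtual edges of all scales by actual paths. Doing so directly loses a logarithmic factor in the weight, and storing the paths loses even more in the size. We remove the two losses separately.

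For the weight, we prove a packing theorem (Theorem~\ref{thm:light}). It gives a subgraph $H_0$ of constant lightness and a set of exceptional net points at each scale. Around every other net point, $H_0$ already preserves distances at that scale. The scales of all exceptional points sum to $O(w(\mathrm{MST}))$. These points are fixed before the virtual edges are chosen, so we pay only for virtual edges that leave them. The proof charges exceptional points to the shrinking length of a tree. Such potential arguments come from the theory of light spanners \cite{CW18,BLW19,LS23}, and the statement resembles Jones's traveling salesman theorem \cite{J90}.

For the size, we first fix the light subgraph $H$, and then store paths inside it (Theorem~\ref{thm:store}). Following \cite{ES23}, a path is represented by a few edges of a Thorup--Zwick-type hopset \cite{TZ06,EN19b,HP19}. The preserver of \cite{ES23} spends $\Theta(n)$ words on each level of the hopset. We instead express hopset edges and paths to pivots in terms of shorter objects of the same two kinds. The costs of the levels then form a convergent series. The cost of one more path depends only on the highest level present near it.

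\subsection{The PRDO}

Where only low levels are present, the cost per virtual edge is a small power of $n^{1/k}$ and of the scale. We recover it by replacing $k$ with $(1+\eps)k$, and from the sparsity of nets at large scales. Where a high level is present, the query moves to vertices of that level. They are so few that we can afford a much smaller stretch parameter for them, which pays for the detour. This exchange of sparsity for stretch also appears in \cite{EP15,ES23}. When $k$ is bounded there is no room to increase it, and we use a separate, shorter argument.

\subsection{Organization}

Section~\ref{sec:pre} sets up hubs, nets and covers. Sections~\ref{sec:light} and~\ref{sec:store} construct the two preservers. Section~\ref{sec:prdo} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:ultra}.

\section{Preliminaries}\label{sec:pre}

We take $\eps\le2^{-10}$ to be a power of two, and prove stretch $(1+O(\eps))(2k-1)$. The constant in $1+O(\eps)$ is always absolute. All other hidden constants may depend on $\eps$. Write $L=n^{1/k}$ and $d=d_G$, with $d(v,\emptyset)=\infty$.

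Delete the edges that are not shortest paths, and rescale the weights so that
\[w(\mathrm{MST})=n.\]
All weights and distances are now at most $n$. Let $w_{\min}$ be the smallest weight. The \textbf{scales} are the $O(\log n)$ integers $i$ with $\lfloor\log w_{\min}\rfloor\le i\le\lceil\log n\rceil+2$. We use static dictionaries \cite{FKS84} and level-ancestor structures \cite{BF04}. Both have linear size and constant worst-case query time.

\subsection{Hierarchy of Hubs}

Let $q_\ell=\lceil2^{(5/4)^\ell}\rceil$.

\begin{lemma}\label{lem:hubs}
There are sets $V=A_0\supseteq A_1\supseteq\cdots$ with $|A_\ell|\le256n/q_\ell^4$, such that for every $a\in A_\ell$, fewer than $q_\ell$ vertices of $A_\ell$ are at distance less than $d(a,A_{\ell+1})/2$ from $a$.
\end{lemma}

\begin{proof}
This is a standard greedy packing. If $|A_\ell|<q_\ell$, let $A_{\ell+1}=\emptyset$. Otherwise, for $a\in A_\ell$ let $Z(a)$ consist of the $q_\ell$ vertices of $A_\ell$ nearest to $a$, and let $r(a)$ be the largest of their distances from $a$. Scan $A_\ell$ by nondecreasing $r(a)$. Put $a$ in $A_{\ell+1}$ if $Z(a)$ is disjoint from the sets of the vertices chosen before. Then $d(a,A_{\ell+1})\le2r(a)$ for all $a\in A_\ell$, and $|A_{\ell+1}|\le|A_\ell|/q_\ell$. Finally, $\prod_{t<\ell}q_t\ge2^{4(5/4)^\ell-4}\ge q_\ell^4/256$.
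\end{proof}

The \textbf{level} of $v$ is the largest $\ell$ with $v\in A_\ell$. The query algorithm uses only a subsequence of these sets, which we call \textbf{tiers}:
\[B_0=V,\qquad B_j=A_{2^{j-1}},\quad Q_j=q_{2^{j-1}}\quad(j\ge1).\]
Note that $|B_j|\le256n/Q_j^4$, and that $\log Q_j$ is doubly exponential in $j$.

\subsection{Nets}

Let $\rho_i=\eps2^i$, and let $N_i=V$ for all integers $i$ with $\rho_i<w_{\min}$. For larger $i$, scan $N_{i-1}$ by nonincreasing level. Keep a vertex in $N_i$ if it is at distance more than $\rho_i$ from all vertices kept so far.

Every $z\in N_{i-1}\setminus N_i$ then has a parent $z'\in N_i$ within distance $\rho_i$, whose level is at least that of $z$. We call $(z,z')$ a \textbf{net edge of scale $i$} with tail $z$. Following net edges from a vertex $v$ leads to its first ancestor in $N_i$, denoted $\pi_i(v)$. We have $d(v,\pi_i(v))\le2\rho_i$. If $v\in B_j$, then all its ancestors are in $B_j$.

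\begin{lemma}\label{lem:nets}
\begin{enumerate}
\item $|N_i|\le1+2n/\rho_i$.
\item For $A\subseteq V$, let $Y_i$ be the set of vertices of $A\cap N_i$ that have another vertex of $A\cap N_i$ within distance $2^i$. Then $\sum_i|Y_i|=O(|A|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the edges of the MST as segments. If $|N_i|\ge2$, its balls of radius $\rho_i/2$ around the points of $N_i$ are disjoint, and each has length at least $\rho_i/2$. This proves the first item.

Let $s=1+\log(1/\eps)$. Points of $N_{i+s}$ are more than $2^{i+1}$ apart. Hence the vertices of $Y_i\cap N_{i+s}$ have distinct witnesses, none of which is in $N_{i+s}$. Thus $|Y_i|\le2|A\cap(N_i\setminus N_{i+s})|$, and the sum is at most $2s|A|$.
\end{proof}

\subsection{Covers}

The next lemma is the spanner of Elkin and Neiman \cite{EN19a}, based on the shifts of Miller, Peng and Xu \cite{MPX13}, read as an oracle.

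\begin{lemma}\label{lem:cover}
Let $F$ be an unweighted graph on at most $n$ vertices, and let $\kappa\ge1$ be an integer. There is a random data structure, called a \textbf{$\kappa$-cover}, with the following properties.
\begin{enumerate}
\item Each non-isolated vertex $x$ has a table of expected size $O(n^{1/\kappa})$. An entry holds at most one edge of $F$ leaving $x$, called an \textbf{arc}. Isolated vertices store nothing.
\item Given $x,y$, the structure accepts or rejects in constant time. It accepts if $x,y$ are equal or adjacent. When it accepts, it can report an $x$--$y$ path of at most $2\kappa-1$ arcs, traversed in either direction, in constant time per arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Give every vertex $z$ an independent exponential shift $\delta_z$ of rate $\beta=\ln(2n)/\kappa$. Let $\mu(x)=\max_z(\delta_z-d_F(z,x))$, let $c(x)$ attain the maximum, and let
\[S(x)=\{z:\delta_z-d_F(z,x)\ge\mu(x)-1\}.\]
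Condition on the $t$-th largest of these values and on the $t-1$ vertices above it. By memorylessness, $\Pr[|S(x)|\ge t]\le(1-e^{-\beta})^{t-1}$. Hence $\mathbb E|S(x)|\le e^\beta\le2n^{1/\kappa}$. Now condition on all shifts being less than $\kappa$. This event has probability at least $1/2$, so expectations at most double.

The vertex $x$ stores $c(x)$, the set $S(x)$, and the first edge $(x,x')$ of a shortest path to each $z\in S(x)\setminus\{x\}$. Since $\mu$ changes by at most $1$ along an edge, $z\in S(x')$, so the arcs lead all the way to $z$. Since $\mu\ge0$, we have $d_F(x,c(x))\le\kappa-1$, and $d_F(x,z)\le\kappa$ for $z\in S(x)$.

Accept if $x=y$, $c(x)\in S(y)$, or $c(y)\in S(x)$, and route through the common vertex. If $x,y$ are adjacent and $\mu(x)\ge\mu(y)$, then $c(x)\in S(y)$.
\end{proof}

\section{A Light Distance Preserver}\label{sec:light}

\begin{theorem}\label{thm:light}
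There are a subgraph $H_0\supseteq\mathrm{MST}$ of weight $O(n)$, and sets $X_i\subseteq N_i$ for all scales $i$, such that
\[\sum_i2^i|X_i|=O(n),\]
and every $x\in N_i\setminus X_i$ satisfies the following.
\begin{enumerate}
\item $d_{H_0}(x,y)\le d(x,y)+\rho_i$ for all $y\in V$ with $d(x,y)\le2^i$.
\item Only $O(1)$ points of $N_i$ are within distance $2^i$ of $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Split the scales into residue classes modulo $\log(512/\eps)$. It suffices to treat one class and take the union. We process its scales in increasing order, viewing edges as segments.

We maintain $H_0$, a finite metric tree $T$, and a $1$-Lipschitz map $f:T\to H_0$. Initially $T=H_0=\mathrm{MST}$. Consider scale $i$, and write $r=2^i$ and $\rho=\rho_i$. The invariant is that each vertex $v$ has a point $\phi(v)\in T$ with $d_{H_0}(v,f(\phi(v)))\le\rho/100$. It implies
\begin{equation}\label{eq:tree}
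d(u,v)\le d_{H_0}(u,v)\le d_T(\phi(u),\phi(v))+\rho/50 .
\end{equation}
In particular, the images of distinct points of $N_i$ are more than $0.98\rho$ apart. We define $X_i$, and then shorten $T$ by an amount that pays for it.

\medskip\noindent\textbf{The trunk.}
Root $T$ arbitrarily. Let the subtree $K$ consist of the root and of all points that have a descendant at distance at least $4r$. Every point of $T$ is within $4r$ of $K$. Let $\Delta$ be the length of $T\setminus K$.

Call the root, the leaves and the branch points of $K$ \emph{special}. They cut $K$ into \emph{segments}. Below each non-root leaf of $K$ lies a part of $T\setminus K$ of length at least $4r$. So there are at most $\Delta/(2r)$ segments.

For $x\in V$, let $\bar x$ be the point of $K$ nearest to $\phi(x)$. Let $I_x$ be the closed ball of radius $3r$ around $\bar x$ in $K$. Let $Z_x$ be $I_x$ together with the parts of $T\setminus K$ that hang from it. Call $x\in N_i$ \emph{flat} if
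\begin{center}
(a) $d_T(\phi(x),\bar x)<\rho/10$,\quad (b) $I_x$ has no special point,\quad (c) $Z_x\setminus K$ has length $<\rho/10$.
\end{center}

At most $10\Delta/\rho$ points violate (a), because the paths of length $\rho/10$ from their images towards $K$ are disjoint. The points that satisfy (a) have projections $\bar x$ more than $0.78\rho$ apart. Among them, $O(1)$ per segment violate (b), or at most one if $K$ is a single point. Moreover, every point of $K$ lies in $I_x$ for only $O(1)$ points $x$ satisfying (a) and (b). So $O(\Delta/r)$ of these violate (c). In total, $1+O(\Delta/r)$ points are not flat.

\medskip\noindent\textbf{The set $X_i$.}
Call a flat point $x$ \emph{bad} if some vertex $y_x$ satisfies
\[d(x,y_x)\le r\qquad\text{and}\qquad d_T(\phi(x),\phi(y_x))>d(x,y_x)+\rho/2.\]
Let $X_i$ consist of the bad points and the points that are not flat. For $x\in N_i\setminus X_i$, item 1 follows from (\ref{eq:tree}). Every $y\in N_i$ within distance $r$ of such an $x$ has $\phi(y)\in Z_x$, so by (c) it is mapped within $\rho/10$ of the interval $I_x$. The separation of the images gives item 2.

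\medskip\noindent\textbf{Shortcuts.}
Greedily choose a constant fraction of the bad points whose intervals $I_x$, and hence whose sets $Z_x$, are disjoint. Draw an arrow from $x$ to $x'\ne x$ if $\phi(y_x)\in Z_{x'}$. All out-degrees are at most one, so this graph is $3$-colorable. Let $Y$ be its largest color class. Then
\begin{equation}\label{eq:X}
|X_i|\le1+O(\Delta/r+|Y|).
\end{equation}

We describe an operation for each $x\in Y$ in turn. Let $y=y_x$ and $D=d(x,y)$. The path from $\bar x$ to $\phi(y)$ in the current tree begins with a part of $I_x$ of length $D+0.3\rho$. Indeed, if $\phi(y)\notin Z_x$, the path leaves $Z_x$ through an end of $I_x$, at distance $3r$. If $\phi(y)\in Z_x$, then (c) and the choice of $y$ give $d_T(\bar x,\bar y)>D+\rho/2-\rho/5$.

Delete the interior of this initial part, with everything that hangs from it. Two components remain, one containing $\bar x$ and the other $\phi(y)$. Add a shortest $x$--$y$ path to $H_0$, and join $\bar x$ to $\phi(y)$ by a new tree edge of length $D+0.12\rho$. The map $f$ extends to this edge, because the route
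\[f(\bar x),\ f(\phi(x)),\ x,\ y,\ f(\phi(y))\]
in $H_0$ has length at most $\rho/10+\rho/100+D+\rho/100$. The tree becomes shorter by at least $0.18\rho$. All deleted points were within $4r$ of $\bar x$.

By the choice of $Y$, for every other $x'\in Y$ this operation leaves $Z_{x'}$ intact, attaches nothing to it, and does not delete $\phi(y_{x'})$. So all the operations can be performed.

\medskip\noindent\textbf{Accounting.}
If $\Delta\ge0.18\rho|Y|$, we replace $T$ by $K$. Otherwise we perform the operations for $Y$. In either case, (\ref{eq:X}) shows that $r|X_i|$ is at most $r$ plus a constant times the decrease in the length of $T$. The weight added to $H_0$ is at most $r|X_i|$.

Every vertex is now within $\rho/100+4r\le5r$ of $f(T)$. The next value of $\rho$ is $512r$, so the invariant is restored. The total decrease in length is at most $n$, and $\sum_i2^i=O(n)$. The theorem follows.
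\end{proof}

A \textbf{demand of scale $i$} is an ordered pair $(x,y)$ with $x\in N_i$ and $d(x,y)\le2^i$. To \textbf{serve} it in a graph $H\supseteq H_0$, we add a shortest $x$--$y$ path if $x\in X_i$, and do nothing otherwise. Afterwards $d_H(x,y)\le d(x,y)+\rho_i$.

\begin{lemma}\label{lem:H1}
There is a subgraph $H_1\supseteq H_0$ of weight $O(n)$ such that:
\begin{enumerate}
\item The ends of each net edge of scale $i$ are at $H_1$-distance at most $1.5\rho_i$.
\item $d_{H_1}(v,A_\ell)\le5d(v,A_\ell)$ for all $v$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every scale $i$ and every $x\in N_i$, serve two demands. One is the net edge of scale $i+1$ with tail $x$, if there is one. The other goes to a vertex of highest level within distance $2^i$ of $x$. The added weight is $O(\sum_i2^i|X_i|)=O(n)$, and item 1 follows.

For item 2, let $0<D=d(v,A_\ell)<\infty$, choose $i$ with $2D\le2^i<4D$, and let $x=\pi_i(v)$. Then $d(x,A_\ell)\le D+2\rho_i\le2^i$, so the second demand of $x$ ends in $A_\ell$. Hence $d_{H_1}(v,A_\ell)\le3\rho_i+2^i+\rho_i\le5D$.
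\end{proof}

\section{A Linear-Size Interactive Distance Preserver}\label{sec:store}

In this section $H$ is any graph with $H_1\subseteq H\subseteq G$.

\begin{definition}
An ordered pair $(x,y)$ is \textbf{$j$-clear} if $d_G(x,B_{j+1})>100\,d_H(x,y)$.
\end{definition}

\begin{theorem}\label{thm:store}
There is a data structure of size $O(n)$ with the following properties.
\begin{enumerate}
\item Given $v$ and $j$ with $B_j\ne\emptyset$, it finds a vertex $p_j(v)\in B_j$ in constant time. It can report a path in $H$ from $v$ to $p_j(v)$ of weight at most $4^{j+1}d_G(v,B_j)$.
\item Any $j$-clear pair $(x,y)$ can be \textbf{stored} in it with $O(2^{3^j})$ additional words. It can then report an $x$--$y$ path in $H$ of weight at most $(1+\eps)d_H(x,y)$.
\end{enumerate}
A path $P$ is reported in time $O(1+|P|)$.
\end{theorem}

\begin{proof}
All distances and shortest paths in this proof are taken in $H$, unless marked otherwise. Lemmas~\ref{lem:hubs} and~\ref{lem:H1} give:
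\begin{quote}
$(\star)$ For $a\in A_\ell$, fewer than $q_\ell$ vertices of $A_\ell$ are at distance less than $d_H(a,A_{\ell+1})/10$ from $a$.
\end{quote}
For $\ell\ge1$, let $U_\ell=2\ell^2$ and $\eps_\ell=\eps/(4\ell^2)$. Let $\sigma_\ell=1+2\sum_{t=1}^\ell\eps_t<1+\eps$, with $\sigma_0=1$. We store two kinds of paths for each $\ell\ge1$ with $A_\ell\neq\emptyset$.
\begin{itemize}
\item An \textbf{$\ell$-hop} for each ordered pair of distinct $a,b\in A_\ell$ with $d_H(a,A_{\ell+1})>50d_H(a,b)$. Its \emph{span} is $D=d_H(a,b)$. It will be an $a$--$b$ path of weight at most $(\sigma_{\ell-1}+\eps_\ell)D$.
\item An \textbf{$\ell$-link} for each $x\in A_{\lfloor\ell/2\rfloor}\setminus A_\ell$. Its \emph{span} is $D=d_H(x,A_\ell)$. It will be a path of weight at most $2D$ from $x$ to \emph{some} vertex of $A_\ell$.
\end{itemize}
An \emph{expression} is a list of edges of $H$ and of pointers to hops and links, each with a direction. It represents the concatenation of its items. Every hop and link will be given by an expression whose pointers have strictly smaller span. We construct them by induction on the span. Assume that all those of span less than $s$ have been constructed.

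\medskip\noindent\textbf{Moving up.}
Let $\Up(v,0)$ be the empty path at $v$. For $\ell\ge1$, let $\Up(v,\ell)$ be $\Up(v,\lfloor\ell/2\rfloor)$ followed by the $\ell$-link of its endpoint. The link is omitted if that endpoint is already in $A_\ell$.

Write $t=d_H(v,A_\ell)$. If the first part has weight $W$, the link has span at most $W+t$, so the total weight is at most $3W+2t$. By induction on $\ell$, the path $\Up(v,\ell)$ has weight at most $U_\ell t$, and it uses at most $\ell$ links, all of span at most $U_\ell t$. It is therefore available whenever $U_\ell t<s$.

\medskip\noindent\textbf{Local pairs.}
Call $(x,y)$ \emph{$\ell$-local} if $d_H(x,A_{\ell+1})>100d_H(x,y)$.

\begin{claim}\label{cl:local}
An $\ell$-local pair at distance $D<s/2$ has an expression of weight at most $\sigma_\ell D$ with at most $h_\ell=2^{O(\ell\log(\ell+1))}$ items.
\end{claim}

\begin{proof}
We use induction on $\ell$. Since $q_0=2$, a $0$-local pair has $x=y$ by $(\star)$. Let $\ell\ge1$ and $D>0$.

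First consider any $\tau>0$ and a shortest path $P'$ whose vertices, except possibly the last, are farther than $\tau$ from $A_\ell$. To \emph{cross} $P'$, repeatedly take its longest initial part of weight at most $\tau/100$, followed by one edge if any remains. The ends of each such part form an $(\ell-1)$-local pair. If $\tau<s$, induction gives an expression of weight at most $\sigma_{\ell-1}w(P')$ with $O(1+w(P')/\tau)\,h_{\ell-1}$ items.

Now let $P$ be a shortest $x$--$y$ path, and let $\tau=\eps_\ell D/(6U_\ell)$. If no vertex of $P$ is within $\tau$ of $A_\ell$, cross $P$. Otherwise let $x',y'$ be the first and last such vertices. Cross $P$ from $x$ to $x'$, and from $y$ to $y'$.

Let $a,b$ be the ends of $\Up(x',\ell)$ and $\Up(y',\ell)$. Both $d_H(x,a)$ and $d_H(a,b)$ are at most $1.1D$. So $d_H(a,A_{\ell+1})>98D>50d_H(a,b)$, and either $a=b$ or the $\ell$-hop from $a$ to $b$ is available. Concatenating the five parts gives weight at most
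\[(\sigma_{\ell-1}+\eps_\ell)D+6U_\ell\tau=\sigma_\ell D.\]
Since $D/\tau=O(\ell^4)$, we may take $h_0=1$ and $h_\ell=O(\ell^4)h_{\ell-1}$.
\end{proof}

\noindent\textbf{A link of span $s$.}
Let $\tau=s/(4U_\ell)$. On a shortest path from $x$ to $A_\ell$, let $z$ be the first vertex within $\tau$ of $A_\ell$. Cross the path up to $z$, and append $\Up(z,\ell)$. The weight is at most $(1+\eps)s+s/4\le2s$, and there are $O(\ell^2h_{\ell-1})$ items.

\medskip\noindent\textbf{A hop of span $s$.}
Let $P$ be a shortest $a$--$b$ path, and let $\tau=\eps_\ell s/(8U_\ell q_\ell)$. We advance along $P$ from $a$ until we reach $b$. At the current vertex $z$, let $c$ be a nearest vertex of $A_\ell$, and let $t=d_H(z,c)\le s$. Since $d_H(a,c)\le2s$, by $(\star)$ there are fewer than $q_\ell$ possibilities for $c$.
\begin{itemize}
\item If $t>\tau$, take the longest subpath from $z$ of weight less than $t/100$. Its ends form an $(\ell-1)$-local pair, so Claim~\ref{cl:local} gives an expression for it. Then take the next edge of $P$, if any.
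\item If $t\le\tau$, let $z'$ be the last vertex of $P$ within $\tau$ of $c$. The ends $a',b'$ of $\Up(z,\ell)$ and $\Up(z',\ell)$ are at distance at most $3U_\ell\tau<s/10$, and $d_H(a',A_{\ell+1})>48s$. So $a'=b'$ or their $\ell$-hop is available. Go from $z$ to $z'$ through $a'$ and $b'$, at weight at most $8U_\ell\tau$. Then take the next edge of $P$, if any.
\end{itemize}
The second case occurs at most once for each $c$. The total weight is therefore at most $\sigma_{\ell-1}s+8U_\ell\tau q_\ell=(\sigma_{\ell-1}+\eps_\ell)s$.

To count steps of the first kind, fix $c$ and a range $t\in(\theta,2\theta]$. The corresponding vertices $z$ lie on a subpath of $P$ of weight at most $4\theta$, and are at least $\theta/100$ apart. So there are $O(1)$ of them. There are $O(\log(s/\tau))$ ranges. As $q_\ell$ is doubly exponential in $\ell$, the number of items is
\[O\big(q_\ell\log(s/\tau)\cdot(h_{\ell-1}+\ell)\big)=O(q_\ell^2).\]
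This completes the induction on the span.

\medskip\noindent\textbf{Size and queries.}
By $(\star)$ there are at most $|A_\ell|q_\ell$ hops of level $\ell$. The total size is
\[O\Big(\sum_{\ell\ge1}|A_\ell|q_\ell^3+\sum_{\ell\ge1}|A_{\lfloor\ell/2\rfloor}|\,\ell^2h_{\ell-1}\Big)=O(n).\]
Replace each pointer to a one-item expression by that item. Expanding an expression then takes time linear in the resulting path.

Let $p_0(v)=v$, and for $j\ge1$ let $p_j(v)$ be the end of $\Up(v,2^{j-1})$. This path has weight at most $U_{2^{j-1}}\cdot5d_G(v,B_j)\le4^{j+1}d_G(v,B_j)$. It is reported by repeatedly following the link from the current vertex to the first tier that does not contain it. The vertex $p_{j+1}(v)$ is determined by $p_j(v)$. Finding it is thus a level-ancestor query in a forest on the $O(n)$ pairs $(x,j)$ with $x\in B_j$. This proves item 1.

A $j$-clear pair is $(2^j-1)$-local, and $h_{2^j-1}=2^{O(j2^j)}=O(2^{3^j})$. So item 2 follows from Claim~\ref{cl:local}.
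\end{proof}

\section{A Light Path-Reporting Distance Oracle}\label{sec:prdo}

We assume $k\ge2/\eps$ until Section~\ref{sec:small}. Let $\kappa=\lfloor(1+\eps)k\rfloor$. Then
\[n^{1/\kappa}\le L^{1-\eps/3}\qquad\text{and}\qquad2\kappa-1\le(1+2\eps)(2k-1).\]

\subsection{Main Components of the Construction}

Let $m=\log(2^{13}/\eps)$. Fix a constant $J\ge1$ such that
\begin{equation}\label{eq:J}
240\,\eps^{-1}3^j\,2^{m(j+1)^2}\le\log Q_j\qquad\text{for all }j>J.
\end{equation}
For a scale $i$, let $\lambda_i=L\cdot\max\{1,2^i\}$. Let $g=g(i)$ be the largest $j$ such that $j\le J$ or $2^{3^j}\le\lambda_i^{\eps/10}$. This is the highest tier whose storage cost we can afford at scale $i$. We have
\begin{equation}\label{eq:g}
2^{3^g}=O(\lambda_i^{\eps/10}),\qquad\text{and}\qquad\log\lambda_i<10\eps^{-1}3^j\ \text{ for }j>g.
\end{equation}
With the scale $i$ we associate the increasing sequence
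\[i_j=i+m\big((j+1)^2-(g+1)^2\big),\qquad j\ge-1.\]
Note that $i_g=i$ and $i_j-i_{j-1}=m(2j+1)$.

\medskip\noindent\textbf{Fine covers.}
The \emph{thresholds} are the numbers $r=w_{\min}(1+\eps)^t\le2n$, for integers $t\ge0$. For a threshold $r$, let $i=\lceil\log r\rceil$ and $g=g(i)$. Form the graph on
\[\{x\in N_i:\ d(x,B_{g+1})>2^{i+9}\}\]
in which points at distance at most $r$ are adjacent. Its $\kappa$-cover is the \emph{fine cover} of $r$. The arcs of this cover are demands of scale $i$.

\medskip\noindent\textbf{Coarse covers.}
Consider $j>J$ with $B_j\ne\emptyset$, and a scale $i$ with $2^i\le Q_j$. Form the graph on
\[\{x\in N_i\cap B_j:\ d(x,B_{j+1})>2^{i+8}\}\]
in which points at distance at most $2^i$ are adjacent. Let $\kappa_j=\lceil\log n/\log Q_j\rceil$. The $\kappa_j$-cover of this graph is the \emph{coarse cover} of $(j,i)$. Since $B_j\ne\emptyset$, we have $Q_j\le4n^{1/4}$, and hence $\kappa_j\le4\log n/\log Q_j$.

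\medskip\noindent\textbf{The graph $H$.}
Start from $H_1$. Serve all arcs of the fine covers, and add a shortest path for every arc of a coarse cover.

\medskip\noindent\textbf{The oracle.}
The oracle contains all covers, the net edges, and the distance oracle of Mendel and Naor \cite{MN07}. The latter has size $O(nL)$, and returns in constant time an estimate in $[d(u,v),128k\cdot d(u,v)]$. The oracle also contains the structure of Theorem~\ref{thm:store} for $H$, in which we store the following pairs.
\begin{enumerate}
\item[(S1)] For every $j$, the $j$-clear net edges whose tail is in $B_j$.
\item[(S2)] For every scale $i$, the $g(i)$-clear net edges whose scale is in $(i_0,i]$.
\item[(S3)] The arcs of the fine covers. An arc of scale $i$ has $H$-distance at most $2^i+\rho_i$, so it is $g(i)$-clear.
\item[(S4)] The arcs of the coarse covers. An arc of the cover of $(j,i)$ has $H$-distance at most $2^i$, so it is $j$-clear.
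\end{enumerate}

\subsection{Weight and Size}

\begin{lemma}\label{lem:size}
The covers can be chosen so that both $w(H)$ and the size of the oracle are $O(nL)$.
\end{lemma}

\begin{proof}
By Markov's inequality, it suffices to bound the two expectations.

Fix $j>J$. By Lemma~\ref{lem:nets} with $A=B_j$, the coarse covers of tier $j$ have $O(|B_j|)$ non-isolated vertices in total. They therefore have $O(|B_j|Q_j)$ table entries in expectation. Each arc adds weight at most $Q_j$ and takes $O(2^{3^j})=O(Q_j)$ words. So the coarse covers and (S4) contribute $O(\sum_j|B_j|Q_j^2)=O(n)$ to both quantities.

Each scale has $O(1)$ thresholds. In each fine cover, every point has $O(L)$ outgoing arcs in expectation. The sets $X_i$ do not depend on the covers. So serving the fine arcs adds expected weight $O(L\sum_i2^i|X_i|)=O(nL)$. This proves the bound on $w(H)$.

Each vertex is the tail of at most one net edge. Hence (S1) takes $O(\sum_j|B_j|2^{3^j})=O(n)$ words. For (S2), (S3) and the fine covers, we distinguish two ranges of scales.

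\emph{Scales with $2^i\le1$.} Here $\lambda_i=L$, and $g$ does not depend on $i$. By Lemma~\ref{lem:nets}, the fine covers have $O(n)$ non-isolated vertices in total. By (\ref{eq:g}), these covers and (S3) take $O(nL^{1-\eps/3}L^{\eps/10})$ words in expectation. Since $i-i_0=O(g^2)$, each net edge occurs in (S2) for $O(g^2)$ scales. So (S2) takes $O(ng^2L^{\eps/10})=O(nL^{\eps/5})$ words.

\emph{Scales with $2^i>1$.} Here $|N_i|=O(n/2^i)$. The net edges in (S2) have distinct tails in $N_{i_0}$, and $|N_{i_0}|\le2^{O(g^2)}n/2^i=O(\lambda_i^{\eps/10}n/2^i)$. So the expected cost of scale $i$ is
\[O\Big(\frac n{2^i}\big(L^{1-\eps/3}\lambda_i^{\eps/10}+\lambda_i^{\eps/5}\big)\Big)=O\big(nL\cdot2^{-i/2}\big).\]
These costs sum to $O(nL)$.
\end{proof}

\subsection{The Query Algorithm}

\begin{lemma}\label{lem:test}
Given $u,v$ and a threshold $r$, a constant-time test accepts or rejects. It accepts if $d(u,v)\le(1-12\eps)r$. Whenever it accepts, we can report a $u$--$v$ path $P$ in $H$ of weight at most $(1+O(\eps))(2k-1)r$, in time $O(1+|P|)$.
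\end{lemma}

\begin{proof}
Let $i=\lceil\log r\rceil$ and $g=g(i)$. Call $j\ge0$ a \emph{gap} of a vertex $z$ if $d(z,B_{j+1})>2^{i_j+10}$. All sufficiently large $j$ are gaps. Say that $z$ \emph{fits} $j$ if
\[d(z,B_j)\le2^{i_{j-1}+11}\qquad\text{and}\qquad d(z,B_{j+1})>2^{i_j+9}.\]
If $j$ is a gap of $z$, and either $j=0$ or $j-1$ is not a gap, then $z$ fits $j$.

Suppose that $z$ fits $j$. By Theorem~\ref{thm:store}, the path from $z$ to $p_j(z)$ has weight at most
\[4^{j+1}2^{i_{j-1}+11}=2^{2j+13-m(2j+1)}\cdot2^{i_j}\le\rho_{i_j}.\]
The ancestors of $p_j(z)$ up to $N_{i_j}$ lie in $B_j$ and within $3\rho_{i_j}$ of $z$. They are thus farther than $2^{i_j+8}$ from $B_{j+1}$. By Lemma~\ref{lem:H1}, the net edges between them are $j$-clear, and so are stored in (S1).

\medskip\noindent\textbf{Case 1: $g$ is a gap of both $u$ and $v$.}
For each $z\in\{u,v\}$, let $j\le g$ be its smallest gap, and let $x_z=\pi_i(p_j(z))$. The net edges from $p_j(z)$ to $x_z$ of scale at most $i_j$ are in (S1). The others have tails within $3\rho_i$ of $z$. Since $g$ is a gap of $z$, they are $g$-clear, and so are in (S2). Hence we can report a path from $z$ to $x_z$ of weight at most $\rho_i+(1+\eps)3\rho_i\le5\rho_i$.

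Since $d(z,x_z)\le3\rho_i$, both $x_u$ and $x_v$ are vertices of the fine cover of $r$. We accept if this cover accepts them. If $d(u,v)\le(1-12\eps)r$, then $d(x_u,x_v)\le d(u,v)+6\rho_i\le r$, so it does. Upon acceptance, (S3) gives a path of weight at most
\[10\rho_i+(2\kappa-1)(1+\eps)(r+\rho_i)\le(1+O(\eps))(2k-1)r.\]

\noindent\textbf{Case 2: $g$ is not a gap of one of them, say $u$.}
Let $j$ be the smallest gap of $u$ above $g$. Then $j>J$, and $u$ fits $j$. If $v$ does not fit $j$, reject. Otherwise let $x_z=\pi_{i_j}(p_j(z))$ for $z\in\{u,v\}$. By (S1), we can report a path from $z$ to $x_z$ of weight at most $5\rho_{i_j}$.

By (\ref{eq:g}) and (\ref{eq:J}), $i_j\le\log\lambda_i+m(j+1)^2\le\log Q_j$. So the coarse cover of $(j,i_j)$ exists, and $x_u,x_v$ are among its vertices. We accept if it accepts them. Suppose that $d(u,v)\le r$. Since $r\le2^{i_{j-1}}$, the triangle inequality shows that $v$ fits $j$. Also $d(x_u,x_v)\le r+6\rho_{i_j}\le2^{i_j}$, so the test accepts.

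Upon acceptance, (S4) gives a path of weight at most $3\kappa_j2^{i_j}$. By (\ref{eq:g}), we have $\log n=k\log L\le10\eps^{-1}3^jk$. Using (\ref{eq:J}), the weight is at most
\[3\cdot\frac{40\,\eps^{-1}3^jk}{\log Q_j}\cdot2^{m(j+1)^2}\cdot2r\le kr.\]

\noindent\textbf{Running time.}
For every $z$, we store the values $\lceil\log d(z,B_j)\rceil$ for all nonempty tiers, with a special symbol for distance zero. This \emph{profile} has $O(\log\log\log n)$ entries of $O(\log\log n)$ bits each. The case, the chosen gaps, and the fitting condition depend only on $i$ and the two profiles. We read them from a table of size $n^{o(1)}$.

For every vertex we also store a bit mask of the scales of the net edges above it. Then $\pi_i(\cdot)$ is found by counting bits and making one level-ancestor query. The vertices $p_j(\cdot)$ and the decision of the cover take constant time as well. Stored pairs are located through a dictionary. None of this changes the size bound.
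\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge2/\eps$]
Let $u\ne v$, and let $\hat d$ be the Mendel--Naor estimate. Let $r^-$ be the largest threshold not exceeding $\max\{w_{\min},\hat d/(128k)\}$, so that $r^-\le d(u,v)$. Let $r^+$ be the smallest threshold that is at least $\min\{\hat d,n\}/(1-12\eps)$. The test accepts $r^+$, and there are $O(\log k)$ thresholds between $r^-$ and $r^+$.

If the test accepts $r^-$, let $r=r^-$. Otherwise run a binary search that keeps a rejected lower end and an accepted upper end. After $O(\log\log k)$ tests, it finds an accepted threshold $r$ whose predecessor is rejected. Then $d(u,v)>(1-12\eps)r/(1+\eps)$.

In both cases $r\le(1+O(\eps))d(u,v)$, and we report the path of Lemma~\ref{lem:test}. The support lies in $H$, and each of its edges is written explicitly in the oracle. Lemma~\ref{lem:size} therefore bounds the size, the number of edges and the lightness.
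\end{proof}

\subsection{Small Values of $k$}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k<2/\eps$]
Define a graph $G^*$ on $V$. It contains every net edge of scale $i$, with weight $2\rho_i$. For each $ab\in E$, choose $i$ with $2w(ab)\le2^i<4w(ab)$. If $\pi_i(a)\ne\pi_i(b)$, add a \emph{virtual edge of scale $i$} between them, of weight $w(ab)+8\rho_i$. Among parallel edges, keep a lightest one.

The ends of this virtual edge are at $G$-distance at most $w(ab)+4\rho_i\le2^i$. Also $d_{G^*}(a,b)\le w(ab)+16\rho_i$, so $d_{G^*}\le(1+64\eps)d_G$.

Build the oracle of Thorup and Zwick \cite{TZ05} on $G^*$. Each vertex keeps pointers to $O(kL)=O(L)$ incident edges in expectation, namely the first edges towards its pivots and the members of its bunch. A query returns a path of such edges, of stretch at most $2k-1$, with query time $O(k)=O(1)$.

Start from $H_1$. Whenever a vertex $x\in X_i$ points to a virtual edge of scale $i$, add the underlying edge $ab$. The resulting graph $H$ has expected weight $O(n+L\sum_i2^i|X_i|)=O(nL)$. Fix an outcome in which both this weight and the size of the Thorup--Zwick oracle are $O(nL)$.

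Apply Theorem~\ref{thm:store} to $H$. Store all net edges, and all pairs $x\in N_i\setminus X_i$, $y\in N_i$ with $d(x,y)\le2^i$. By item 2 of Theorem~\ref{thm:light}, there are $O(n\log n)$ such pairs. Each is $j$-clear for the last nonempty tier $j$. That tier has $2^j=O(\log\log n)$, so each pair costs $n^{o(1)}$ words. Since $L\ge n^{\eps/2}$, the total size is $O(nL)$.

To answer a query, we translate each edge of the Thorup--Zwick path into a path in $H$.
\begin{itemize}
\item A net edge of scale $i$ becomes its stored path, of weight at most $(1+\eps)1.5\rho_i\le2\rho_i$.
\item A virtual edge of scale $i$ that is pointed to by $x\in X_i$ becomes the edge $ab$, together with the two chains of net edges from $a$ and $b$ to $N_i$. The weight is at most $w(ab)+8\rho_i$.
\item Any other virtual edge is a stored pair. Its path has weight at most $(1+\eps)(w(ab)+5\rho_i)$.
\end{itemize}
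Weights grow by a factor of at most $1+\eps$, and the translation takes time linear in its output. So the stretch is $(1+O(\eps))(2k-1)$. As before, every edge of the support lies in $H$ and is written in the oracle.
\end{proof}

\subsection{An Ultra-Light Oracle}

\begin{proof}[Proof of Corollary~\ref{cor:ultra}]
We use the reweighting of Bartal, Filtser and Neiman \cite{BFN19}. Let $C$ be the constant lightness bound of Theorem~\ref{thm:main} for $k=\lfloor\log n\rfloor$ and $\eps=1$. Fix an MST $T$, and multiply the weights of all other edges by $t=\lceil C/\delta\rceil$. The weights stay polynomially bounded, and $T$ is still an MST.

Apply Theorem~\ref{thm:main} to the new weights. In the original weights, the stretch is $O(t\log n)$, and the edges of the support outside $T$ weigh at most $Cw(T)/t\le\delta\, w(T)$.
\end{proof}

\end{document}
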